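\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ope*}{Open problem}

\newcommand{\TEQ}{\mathsf{TEQ}}
\newcommand{\Seen}{\mathsf{Seen}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\pick}{\mathsf{choose}}
\newcommand{\tg}{\mathsf{tg}}

\title{Stepwise Removal and the Complexity of the\\ Tournament Equilibrium Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwartz's tournament equilibrium set ($\TEQ$) selects winners from a majority tournament by a recursion that keeps deleting alternatives. Recognizing its winners is known to be NP-hard and to lie in PSPACE, and the exact complexity has been a long-standing question. We answer it with a reduction in which, as in the modal logic of stepwise removal, the points deleted so far serve as the memory of a computation. After introducing a small language of removal programs, we compile these programs into tournaments and conclude that recognizing $\TEQ$ winners is PSPACE-complete, already for three voters. Next, we show that it is PSPACE-hard even to find one winner. Lastly, we show that deciding whether a tournament has a unique minimal retentive set is PSPACE-complete.
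\end{abstract}

\section{Majority choice and model change}\label{intro}

Majority preferences can be cyclic, so there may be no alternative that beats all others. One response is to define the winners recursively, in terms of who would win in smaller elections. Evaluating such a definition means passing through a sequence of shrinking structures, much as one does in dynamic logics of model change. In this paper, we determine the complexity of a well-known definition of this kind.

\medskip
\noindent\textbf{The tournament equilibrium set.} A \emph{tournament} is a finite set $X$ with an irreflexive relation $\succ$ (`beats') such that, of any two distinct points, exactly one beats the other. Subsets are regarded as subtournaments, and $Y\succ Y'$ means that each point of $Y$ beats each point of $Y'$. We write
\[
X^x=\{y\in X\mid y\succ x\}
\]
for the set of \emph{dominators} of $x$. A point without dominators is a \emph{Condorcet winner}. A list of linear orders, or \emph{voters}, \emph{induces} the tournament if $x\succ y$ holds exactly when a strict majority ranks $x$ above $y$. The following notion is due to \citet{Sch90}.

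\begin{defn}\label{teq}
Put $\TEQ(\varnothing)=\varnothing$. In a non-empty tournament $X$, a non-empty set $S\subseteq X$ is \emph{retentive} if
\[
\TEQ(X^x)\subseteq S\quad\text{for all }x\in S.
\]
The set $\TEQ(X)$ of \emph{winners} of $X$ is the union of its inclusion-minimal retentive sets.
\end{defn}

Thus, a proposal can be overturned only by the best of the alternatives that beat it, where `best' is understood according to the same definition.

\medskip
\noindent\textbf{The complexity gap.} Definition~\ref{teq} can be evaluated in polynomial space. \citet{BFHM10} proved that recognizing winners is NP-hard, and the gap between these bounds is recorded in the handbook chapter of \citet{BBH16}. \citet{Bac19} showed that NP-hardness persists with seven voters. We know of no stronger lower bound, and of no hardness result for three or five voters.

Finding \emph{some} winner might be much easier than recognizing winners. This happens for the Banks set, which contains $\TEQ$: membership is NP-complete \citep{Woe03}, yet a greedy algorithm produces a member \citep{Hud04}. We will see that $\TEQ$ behaves differently.

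\medskip
\noindent\textbf{Deletion as memory.} \citet{BMZ22} study a modal logic \textsf{MLSR} whose formula $\langle-\varphi\rangle\psi$ says that $\psi$ holds once some other point satisfying $\varphi$ has been deleted. They trace its high complexity to the record of deletions that accumulates during evaluation. We take up this general view of deletion as memory, and two parts of their analysis have parallels here. Their Mix principles present a removal as a relativization to `is not $\mathsf n$', for a freely chosen name $\mathsf n$. Their PSPACE-hardness proof for model checking, which adapts that of \citet{LR03} for the sabotage game, stores a truth assignment in the deleted points and consults it later.

Passing from $X$ to $X^x$ is also a relativization with a chosen name, this time to `beats $\mathsf n$'. We will design tournaments in which each such step, besides clearing away a few control points, removes at most one further point from a memory. Three things have to be supplied. There is no formula to direct the deletions, so the tournament must contain its own program. There is no box modality, so universal quantifiers must be simulated. Finally, the links between variables and clauses must fit into just three rankings.

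\medskip
\noindent\textbf{Outline of the paper.} In \S\ref{basics}, we collect some rules for calculating with $\TEQ$. In \S\ref{programs}, we define removal programs and use them to evaluate quantified Boolean formulas. In \S\ref{recognition}, we compile these programs into tournaments, proving that recognizing winners is PSPACE-complete for three voters (Theorem~\ref{main}). In \S\ref{search}, we show that finding any winner is PSPACE-hard (Theorem~\ref{find}) and that testing for a unique minimal retentive set is PSPACE-complete (Theorem~\ref{unique}).

\section{Basics of retentive sets}\label{basics}

Given a tournament $X$, draw an \emph{arrow} $x\Rightarrow y$ when $y\in\TEQ(X^x)$. The retentive sets are the non-empty sets closed under arrows. We will use the following consequences without comment. A non-empty tournament has a winner. A minimal retentive set that meets a retentive set is contained in it. If a point $v$ belongs to every retentive set, then $\TEQ(X)$ consists of $v$ and the points reachable from it by arrows.

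The three facts below are elementary, and we claim no novelty for them. The second is a case of composition-consistency \citep{LLL96}. Say that $y$ \emph{covers} $z$ in $X$ if $y$ beats $z$ and everything in $X$ that $z$ beats. Note that this remains true when points other than $y,z$ are deleted.

\begin{fact}\label{cover}
If $z$ is covered in $X$, then $\TEQ(X)=\TEQ(X-\{z\})$. In particular, if $\varnothing\neq Y\subseteq X$ and $Y\succ X-Y$, then $\TEQ(X)=\TEQ(Y)$.
\end{fact}

\begin{proof}
We use induction on $|X|$. Let $y$ cover $z$, and let $x\neq z$. If $z\in X^x$, then $y\in X^x$, and $y$ covers $z$ there. So in every case $\TEQ(X^x)=\TEQ(X^x-\{z\})$. Hence the points other than $z$ send the same arrows in $X$ as in $X-\{z\}$. The point $z$ receives no arrow, but it sends one, since $X^z\neq\varnothing$. The minimal retentive sets are therefore the same. For the last assertion, any point of $Y$ covers all points of $X-Y$.
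\end{proof}

In particular, a Condorcet winner is the only winner.

\begin{fact}\label{cycle}
If $X$ is partitioned into non-empty sets with $P\succ Q\succ R\succ P$, then $\TEQ(X)=\TEQ(P)\cup\TEQ(Q)\cup\TEQ(R)$.
\end{fact}

\begin{proof}
For $x\in P$, we have $X^x=R\cup P^x$, so $\TEQ(X^x)=\TEQ(R)$ by Fact~\ref{cover}. The same holds cyclically. Thus the stated union is retentive and lies inside every retentive set.
\end{proof}

\begin{fact}\label{dominating}
No point of $X$ beats all members of a retentive set of $X$.
\end{fact}

\begin{proof}
Take a counterexample with $|X|$ least, where $y$ beats all of the retentive set $S$. For $x\in S$, we have $y\in X^x$, and $y$ beats all of $\TEQ(X^x)\subseteq S$. Since $\TEQ(X^x)$ is retentive in $X^x$, this is a smaller counterexample.
\end{proof}

\section{Removal programs}\label{programs}

We now isolate the computations that our tournaments will perform. Their memory consists of registers that can be present or absent, and removal is the only way of writing to it.

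\begin{defn}\label{syntax}
A \emph{removal program} has instructions $I_1,\dots,I_m$ and finitely many \emph{registers}, each with a \emph{position} in $\{1,\dots,m+1\}$. The registers at position $m+1$ form a non-empty ordered list of \emph{exits}. Each $I_k$ has one of two forms:
\begin{itemize}
\item $\test(a)$ or $\test(a,b,c)$, where the distinct arguments are exactly the registers at position $k$. Each argument may be given one \emph{target}.
\item $\pick(p,q)$, where $p,q$ are distinct \emph{targets}, and $p$ may be omitted. In this case there are no registers at position $k$.
\end{itemize}
A target used in $I_k$ must be a register at a position greater than $k$, other than the last exit. No register is used as a target more than once in the program.
\end{defn}

Write $\tg(K)$ for the set of targets of the registers in $K$. We abbreviate $Z-\{p\}$ to $Z-p$, which means $Z$ when $p$ is omitted.

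\begin{defn}\label{semantics}
A \emph{state at $k$} is a set $Z$ of registers at positions $\geq k$ that contains the last exit. The set $\Seen_k(Z)$ is defined by downward recursion on $k$.
\begin{itemize}
\item $\Seen_{m+1}(Z)$ contains just the first exit in $Z$.
\item If $I_k$ is a test and $K$ is the set of its arguments in $Z$, then
\[
\Seen_k(Z)=
\begin{cases}
K&\text{if }|K|=3,\\
K\cup\Seen_{k+1}(Z-K-\tg(K))&\text{otherwise.}
\end{cases}
\]
\item If $I_k=\pick(p,q)$ and $O=\Seen_{k+1}(Z-p)$, then
\[
\Seen_k(Z)=
\begin{cases}
O\cup\Seen_{k+1}(Z-q)&\text{if }q\in O,\\
O&\text{otherwise.}
\end{cases}
\]
\end{itemize}
The program \emph{accepts} if its last exit is in $\Seen_1(Z)$, where $Z$ is the set of all registers.
\end{defn}

So a test halts the current branch if it finds three registers present. Otherwise, each register that is present removes its target. A choice runs a first branch without $p$, and it runs a second branch without $q$ only if the first one saw $q$.

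A \emph{quantified Boolean formula} (QBF) will be a closed formula
\[
\Phi=Q_1x_1\dots Q_nx_n\,(C_1\wedge\dots\wedge C_h),
\]
where $n\geq3$ and each clause $C_j$ has three literals on three distinct variables. Deciding truth is PSPACE-complete \citep{SM73,GJ79}. Requiring distinct variables is harmless: drop tautologies and repeated literals, and repeatedly replace a short clause $C$ by $(C\vee y)\wedge(C\vee\neg y)$ for a variable $y$ not in $C$.

\begin{prop}\label{qbf}
From a QBF $\Phi$, one can compute in polynomial time a removal program that accepts if and only if $\Phi$ is true.
\end{prop}

\begin{proof}
Each variable $x_i$ gets a \emph{wire} of registers $w_i^0,w_i^1,\dots$, as long as is needed below. The target of each register on a wire is the next one, if there is one. We say that $w_i^j$ \emph{stands for} $x_i$ if $j$ is even, and for $\neg x_i$ if $j$ is odd. There is an exit $d_i$ for each universal variable $x_i$. These exits are listed by \emph{decreasing} index and followed by a last exit $d_0$.

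The program begins with two instructions for each $i=1,\dots,n$:
\[
\begin{array}{ll}
\pick(-,w_i^0);\ \test(w_i^0)&\text{if }Q_i=\exists,\\[2pt]
\pick(w_i^0,d_i);\ \test(w_i^0)&\text{if }Q_i=\forall.
\end{array}
\]
We then treat the clauses in turn. For each literal of the current clause, take the next unused register $w$ on the wire of its variable. If $w$ does not stand for the complement of that literal, append $\test(w)$ and take the following register instead. Then append a test with the three selected registers as arguments. All conditions of Definition~\ref{syntax} are met.

On a branch of the computation, call $x_i$ true if $w_i^0$ is present when its test is reached. A register $w_i^{j+1}$ is present at its test exactly when $w_i^j$ was absent at its own. So a wire register is present at its test exactly when the literal it stands for is true. It follows that the branch halts at the first false clause, and reaches the exits if all clauses are true.

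Consider a state reached after the instructions for $x_1,\dots,x_i$, where $0\leq i\leq n$. Let $d$ be the first exit of index $\leq i$ that is still present. We prove the following by downward induction on $i$.
\begin{quote}
From this state, no exit of index $\leq i$ other than $d$ is seen. Moreover, $d$ is seen if and only if the rest of $\Phi$ is true under the values given to $x_1,\dots,x_i$.
\end{quote}
The case $i=n$ was just established. Let $i<n$.

If $x_{i+1}$ is existential, the first branch makes it true and immediately sees $w_{i+1}^0$. The second branch, which makes it false, is therefore run as well. Neither choice removes an exit, so the inductive hypothesis applies to both branches with the same $d$, and the assertion follows.

If $x_{i+1}$ is universal, the first branch makes it false and keeps $d_{i+1}$, which precedes all exits of index $\leq i$. By the inductive hypothesis, this branch sees none of the latter exits, and it sees $d_{i+1}$ exactly when the rest of $\Phi$ holds with $x_{i+1}$ false. Only in that case is the second branch run. That branch makes $x_{i+1}$ true and removes $d_{i+1}$, so the inductive hypothesis applies to it with the exit $d$. Hence $d$ is seen exactly when both values of $x_{i+1}$ succeed, and no other exit of index $\leq i$ is seen.

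The case $i=0$ is the proposition.
\end{proof}

For example, $\forall x_1\exists x_2\forall x_3\,(\neg x_1\vee x_2\vee x_3)$ yields the following program, with exits $d_3,d_1,d_0$:
\begin{gather*}
\pick(w_1^0,d_1);\ \test(w_1^0);\quad \pick(-,w_2^0);\ \test(w_2^0);\quad \pick(w_3^0,d_3);\ \test(w_3^0);\\
\test(w_1^1);\ \test(w_1^2,w_2^1,w_3^1).
\end{gather*}

\begin{rem}
In the reduction for \textsf{MLSR}, a clause consults the stored assignment by following an edge back to a variable. Here, reading a register consumes it, and each value travels forward along its wire by one removal at a time. Different wires share no registers or targets. This is what will make three voters suffice.
\end{rem}

\section{Recognizing winners}\label{recognition}

\begin{thm}\label{main}
Deciding whether a given point is a winner of a given tournament is \emph{PSPACE}-complete. This remains true when the tournament is given by three voters inducing it.
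\end{thm}

The number three is optimal, since a tournament induced by one or two voters is transitive. Adding pairs of opposite voters extends the theorem to every larger odd number.

For the upper bound, compute the sets $\TEQ(X^x)$ one after another, store the arrows, and find the minimal non-empty closed sets. The recursion has depth at most $|X|$ and uses polynomial space at each level. For the lower bound, we turn programs into tournaments and then find the voters.

\subsection{From programs to tournaments}

Fix a removal program. Its tournament has two sorts of points, \emph{cells} and \emph{probes}. The registers are cells, and all other points are new. Each instruction contributes a \emph{block}, listed in the order shown:
\[
\begin{array}{l|l|l}
\text{instruction}&\text{cells}&\text{probes}\\\hline
\test(a)&a,\ s&a^*,\ s^*\\
\test(a,b,c)&a,\ b,\ c,\ s&b^\circ,\ a^*,\ c^*,\ b^*,\ s^*\\
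\pick(p,q)&t,\ s&r,\ l,\ s^*
\end{array}
\]
Each probe is \emph{attached} to one cell of its own block, and to at most one later register:
\begin{itemize}
\item for an argument $v$ of a test, $v^*$ is attached to $v$ and its target, if any;
\item $b^\circ$ is attached to the same cells as $b^*$;
\item $l$ is attached to $t$ and to $p$ (unless omitted), and $r$ is attached to $t$ and $q$;
\item $s^*$ is attached only to $s$.
\end{itemize}

\begin{defn}\label{tournament}
List all cells block by block, followed by the exits. Separately, list all probes block by block. In the tournament of the program,
\begin{itemize}
\item an earlier cell beats a later cell;
\item a later probe beats an earlier probe, except that $b^\circ\succ b^*$ within a block;
\item a probe beats the cells it is attached to, and loses to all other cells.
\end{itemize}
For a state $Z$ at $k$, let $X_k(Z)$ be the subtournament consisting of $Z$ and all points of blocks $k,\dots,m$ that are not registers.
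\end{defn}

The next lemma says that the recursion for $\TEQ$ executes the program.

\begin{lem}[Simulation Lemma]\label{simulation}
For every state $Z$ at $k$, the registers in $\TEQ(X_k(Z))$ are exactly those in $\Seen_k(Z)$.
\end{lem}

\begin{proof}
We use downward induction on $k$. In $X_{m+1}(Z)=Z$, the first exit is a Condorcet winner. Now let $k\leq m$, and let $s,s^*$ belong to block $k$. For a state $U$ at $k+1$, put
\[
Y(U)=\{s,s^*\}\cup X_{k+1}(U).
\]
We have $s\succ X_{k+1}(U)\succ s^*\succ s$. So, by Fact~\ref{cycle} and the inductive hypothesis,
\begin{equation}\label{tail}\tag{$\dagger$}
\text{the registers in }\TEQ(Y(U))\text{ are those in }\Seen_{k+1}(U).
\end{equation}

Call the points of block $k$ other than $s,s^*$ \emph{inner}. Inner cells beat all of $Y(U)$. An inner probe loses to all of $Y(U)$, except for a target to which it is attached. We first derive three rules for sets $X=J\cup Y(U)$, where $J$ consists of inner points.

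\medskip
\noindent(R1) \emph{A probe in $J$ that is attached to no cell in $J$ can be deleted without changing $\TEQ(X)$.}

Such a probe beats only inner probes and at most one target. So $s$ covers it, and Fact~\ref{cover} applies.

\medskip
\noindent(R2) \emph{Suppose that $J$ contains a cell, and let $v$ be the first. Let $y\notin X^v\cup\{v\}$ be a point of $X$ beaten by no member of $X^v$. Then the only arrow from $y$ goes to $v$. Moreover, $v$ belongs to every retentive set of $X$.}

The first assertion holds because $v$ is a Condorcet winner in $X^y$. For the second, note that $X^v$ consists of the probes in $J$ attached to $v$. So, apart from $v$ and the points $y$ just described, $X$ contains only inner probes and targets. All of these lose to $s$. By Fact~\ref{dominating}, every retentive set contains $v$ or one of the points $y$, and hence contains $v$.

\medskip
\noindent(R3) \emph{If that first cell $v$ has exactly one dominator $u$, then $\TEQ(X)=\{v,u\}\cup\TEQ(X^u)$.}

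Indeed, $v$ points to $u$, and $u$ points to the members of $\TEQ(X^u)$. By (R2), these point only to $v$, and $\TEQ(X)$ is the set reachable from $v$.

\medskip
\noindent\emph{Tests.} Let $I_k$ be a test, $K$ the set of its arguments in $Z$, and $U=Z-K-\tg(K)$. By (R1), we can delete the probes belonging to absent arguments. Call the resulting tournament $X$. By \eqref{tail}, it suffices to show that all of $K$ wins, and that the winners that are not inner form the set $\TEQ(Y(U))$ if $|K|<3$, and the empty set if $|K|=3$. There are four cases.

\smallskip
\noindent(a) $K\subseteq\{a,c\}$. This includes all tests with one argument. Apply (R3) to the members of $K$ in order. Each application records a register and its probe as winners, and deletes just these two points and the target. (Note that $c^*\succ a^*$.) We arrive at $Y(U)$.

\smallskip
\noindent(b) $K=\{b\}$. Here $b^\circ$ covers $b^*$. Delete $b^*$ and apply (R3) once to arrive at $Y(U)$.

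\smallskip
\noindent(c) $a,b\in K$. Apply (R3) to $a$. Passing to the dominators of $a^*$ deletes $a$, $a^*$, the target of $a$, and also $b^\circ$. Now $b^*$ is the only dominator of $b$. Applying (R3) again deletes $b$, $b^*$, the target of $b$, and also $c^*$ if it is present. If $c\notin K$, we have arrived at $Y(U)$. If $c\in K$, then $c$ is a Condorcet winner of what remains.

\smallskip
\noindent(d) $K=\{b,c\}$. By (R2), we need the points reachable from $b$. Since $X^b=\{b^\circ,b^*\}$, the only arrow from $b$ goes to $b^\circ$. The inner points of $X^{b^\circ}$ are $c,c^*$, and those of $X^{c^*}$ are $b,b^*$. Applying (R3) to these two sets gives
\[
\TEQ(X^{b^\circ})=\{c,c^*\}\cup\TEQ(Y(U)),\qquad
\TEQ(X^{c^*})=\{b,b^*\}\cup\TEQ(Y(U)).
\]
In $X^{b^*}$, the cell $c$ is a Condorcet winner. Finally, $c$ and the points of $Y(U)$ beat both $b^\circ$ and $b^*$, so they point only to $b$. Therefore $\TEQ(X)=\{b,c,b^\circ,c^*,b^*\}\cup\TEQ(Y(U))$.

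\medskip
\noindent\emph{Choices.} Let $I_k=\pick(p,q)$, so that $X=X_k(Z)=\{t,l,r\}\cup Y(Z)$. By (R2), we need the points reachable from $t$. Since $X^t=\{l,r\}$ and $l\succ r$, the only arrow from $t$ goes to $l$. Next, $X^l=Y(Z-p)$ and $X^r=\{l\}\cup Y(Z-q)$. Using (R1) for the second set,
\[
\TEQ(X^l)=\TEQ(Y(Z-p)),\qquad \TEQ(X^r)=\TEQ(Y(Z-q)).
\]
By (R2), the points of $Y(Z)$ other than $p,q$ point only to $t$.

If $q\in Z$, let $M$ be its set of dominators in $Y(Z)$. Then $s\in M$ and $s^*\notin M$, so $s$ is a Condorcet winner in $M$. Also, $X^q=\{t,r\}\cup M$ with $t\succ M\succ r\succ t$. Fact~\ref{cycle} gives $\TEQ(X^q)=\{t,r,s\}$. In the same way, $\TEQ(X^p)=\{t,l,s\}$ if $p\in Z$.

Thus $t$ always reaches $l$ and $\TEQ(Y(Z-p))$. It reaches $r$ exactly when $q$ lies in the latter set, and then it also reaches $\TEQ(Y(Z-q))$. Nothing else is reached. By \eqref{tail}, this matches the clause for choices in Definition~\ref{semantics}.
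\end{proof}

\subsection{Three voters}

We use the method of \citet{Bac19}, in which two voters agree on a partial order of dimension at most two, and a further voter decides all other pairs.

\begin{lem}\label{voters}
The tournament of a removal program is induced by three voters, who can be computed in polynomial time.
\end{lem}

\begin{proof}
The first voter ranks the cells in their listed order, followed by the probes in reverse order. The tournament disagrees with this voter on just two kinds of pairs: a probe over a cell it is attached to, and $b^\circ$ over $b^*$. It suffices to find two voters who both support the tournament on these pairs, and who disagree with each other on every other pair.

Set the probes $b^\circ$ aside, and consider the undirected graph of attachments. Since no register is a target twice, all degrees are at most two. There is also no cycle. For, on a cycle, both probes adjacent to the latest cell would have their other attachment in an earlier block, so that this cell would be a target twice. Every component is therefore a path.

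Consider a path $v_0,u_1,v_1,\dots,u_j,v_j$, with cells $v_i$ and probes $u_i$. (If a path has a probe at an end, add a dummy cell there and erase it afterwards.) The second and third voters rank its points, from best to worst, as
\[
u_1,v_0,u_2,v_1,\dots,u_j,v_{j-1},v_j
\qquad\text{and}\qquad
u_j,v_j,u_{j-1},v_{j-1},\dots,u_1,v_1,v_0 .
\]
They disagree on any two cells and on any two probes. One ranks $u_i$ above $v_{i'}$ exactly when $i'\geq i-1$, and the other exactly when $i'\leq i$. So they agree precisely on the attached pairs, where both prefer the probe.

Let these two voters concatenate the components in opposite orders. Finally, insert each $b^\circ$ immediately above its $b^*$ in both rankings. Since $b^\circ$ and $b^*$ have the same attachments, the two voters are as required.
\end{proof}

For a QBF $\Phi$, let $G(\Phi)$ be the tournament of the program from Proposition~\ref{qbf}. By the Simulation Lemma,
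\[
d_0\in\TEQ(G(\Phi))\quad\text{if and only if}\quad\Phi\text{ is true.}
\]
Together with Lemma~\ref{voters}, this proves Theorem~\ref{main}.

\section{Finding a winner}\label{search}

Some winners of $G(\Phi)$ are easy to find: by (R2), its first cell is one. We now build tournaments in which every winner reveals the truth value of $\Phi$.

\begin{thm}\label{find}
From a QBF $\Phi$, one can compute in polynomial time a tournament $A$ and a set $L\subseteq A$ such that $\TEQ(A)\subseteq L$ if $\Phi$ is true, and $\TEQ(A)\cap L=\varnothing$ if $\Phi$ is false. Hence finding a winner is \emph{PSPACE}-hard.
\end{thm}

\begin{thm}\label{unique}
Deciding whether a tournament has exactly one minimal retentive set is \emph{PSPACE}-complete.
\end{thm}

\citet{Sch90} conjectured that the minimal retentive set is always unique. We need the theorem of \citet{BCK13} that this is false: \emph{some tournament has at least two minimal retentive sets}. Fix such a tournament $H$ of least size. It has no Condorcet winner, and each non-empty $Q\subsetneq H$ has exactly one minimal retentive set, namely $\TEQ(Q)$. Nothing else about $H$ will be used. The plan is to place programs inside the points of $H$, so that an accepting program opens a way out of the retentive set containing it.

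For each $x\in H$, take a tournament $G_x$ with two distinguished points $g_x\succ d_x$, these tournaments being disjoint. We call $d_x$ a \emph{signal}, and the other points of $G_x$ \emph{ordinary}. By Fact~\ref{dominating}, $\TEQ(G_x)$ contains an ordinary point. Say that $x$ is \emph{on} if $d_x\in\TEQ(G_x)$, and \emph{off} otherwise. A subset of $H$ is off if all its members are.

\begin{defn}
Add a new point $z_x$, called a \emph{shadow}, to form the \emph{part} $A_x=G_x\cup\{z_x\}$. The ordinary points of $G_x$ beat $z_x$. The tournament $A$ is the union of the parts, where $A_x\succ A_y$ whenever $x\succ y$ in $H$, with one overriding rule:
\[
\text{every shadow beats every signal, including the signal of its own part.}
\]
Let $\pi:A\to H$ send $A_x$ to $x$. The \emph{support} of $X\subseteq A$ is $\pi(X)$. A non-empty set $X$ is \emph{admissible} if either it contains no signals, or, for every $x\in\pi(X)$, we have $z_x\in X$, and $d_x\in X$ implies $A_x\subseteq X$.
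\end{defn}

\begin{observation}\label{arrows}
Let $X$ be admissible with support $Q$.
\begin{itemize}
\item[\emph{(a)}] Suppose that $y$ is a Condorcet winner in $Q$. If $d_y\in X$, then $\TEQ(X)=\TEQ(G_y)$. Otherwise, $\TEQ(X)\subseteq A_y-\{d_y\}$.
\item[\emph{(b)}] Suppose that $Q$ has no Condorcet winner. For $y\in Q$, let $E_y=X\cap\pi^{-1}(Q^y)$, and let $E_y^-$ be $E_y$ without its signals. Both sets are admissible with support $Q^y$. For $v\in X\cap A_y$:
\begin{itemize}
\item if $v$ is ordinary, then $\TEQ(X^v)=\TEQ(E_y)$;
\item if $v=z_y$, then $\TEQ(X^v)=\TEQ(E_y^-)$;
\item if $v=d_y$, then $X^v$ is admissible with support $Q$.
\end{itemize}
\end{itemize}
\end{observation}

\begin{proof}
(a) If $d_y\in X$, then $A_y\subseteq X$. The points of $X-G_y$ beat nothing in $G_y$ except possibly $d_y$, so $g_y$ covers them all. If $d_y\notin X$, then $X\cap A_y$ beats the rest of $X$. In both cases, apply Fact~\ref{cover}.

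(b) Every part that meets $X$ contributes a point that is not a signal. This gives the assertion about $E_y$ and $E_y^-$. If $v$ is ordinary, then $X^v$ consists of $E_y$ and a subset of $G_y$. If $v=z_y$, it consists of $E_y^-$ and a subset of $G_y$. Since $E_y\succ G_y$, Fact~\ref{cover} applies in both cases. Finally, if $d_y\in X$, then $X^{d_y}$ contains $z_x$ for all $x\in Q$. If it contains a signal $d_x$, then $x\succ y$, and it contains all of $A_x$.
\end{proof}

\begin{lem}[Projection Lemma]\label{projection}
Let $X$ be admissible with support $Q$.
\begin{itemize}
\item[\emph{(i)}] If $d_x\in\TEQ(X)$, then $x$ is on.
\item[\emph{(ii)}] If $Q\neq H$, then $\pi(\TEQ(X))=\TEQ(Q)$.
\end{itemize}
If $X$ is a union of whole parts, then the following hold as well.
\begin{itemize}
\item[\emph{(iii)}] Suppose that $Q$ has no Condorcet winner, and that $S$ is a retentive set of $X$ containing a point that is not a signal. Then $O(S)=\{x\in Q\mid\TEQ(G_x)\subseteq S\}$ is retentive in $Q$.
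\item[\emph{(iv)}] If $Q\neq H$, then $\TEQ(G_x)\subseteq\TEQ(X)$ for all $x\in\TEQ(Q)$.
\end{itemize}
\end{lem}

\begin{proof}
We prove all four assertions by induction on $|X|$. If $Q$ has a Condorcet winner, they follow from Observation~\ref{arrows}(a). Assume that it has none, so that Observation~\ref{arrows}(b) describes the arrows.

\smallskip
\noindent(i) Every point of $X$ sends an arrow, so every member of a minimal retentive set receives one. Each winner of $X$ is therefore a winner of a smaller admissible set, and the inductive hypothesis applies.

\smallskip
\noindent(ii) Let $R=\TEQ(Q)$, the unique minimal retentive set of $Q$. By the inductive hypothesis, the arrows from a non-signal in $A_y$ hit exactly the parts indexed by $\TEQ(Q^y)$, and the arrows from a signal hit exactly the parts indexed by $R$. So $X\cap\pi^{-1}(R)$ is retentive.

Let $S$ be a minimal retentive set of $X$. If $S$ contains a signal, then $R\subseteq\pi(S)$. If not, then $\pi(S)$ is retentive in $Q$, and again $R\subseteq\pi(S)$. Thus $S$ meets $X\cap\pi^{-1}(R)$ and is contained in it. Hence $\pi(S)=R$.

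\smallskip
\noindent(iii) First, $S$ contains an ordinary point. For if $z_y\in S$, then $\TEQ(E_y^-)\subseteq S$. Each shadow $z_x$ in $E_y^-$ is covered there by $g_x$, so the winners of $E_y^-$ are ordinary.

Next, whenever $S$ contains an ordinary point of $A_y$, it contains $\TEQ(E_y)$. By (iv) for $E_y$, this gives $\TEQ(Q^y)\subseteq O(S)$. So $O(S)$ is non-empty. It is also closed under arrows, because each $\TEQ(G_y)$ contains an ordinary point.

\smallskip
\noindent(iv) Let $S$ be a minimal retentive set of $X$, so that $\pi(S)=R$ as in (ii). If $d_y\in S$, then $y\in R$, so some arrow from $d_y$ leads to another point of $A_y$. Thus $S$ always contains a non-signal. By (iii), $O(S)$ is retentive in $Q$, and hence contains $R$.
\end{proof}

On proper supports, then, the signals do not affect which parts contain winners. On the full support, they do.

\begin{prop}\label{switch}
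Suppose that some minimal retentive set of $H$ is off. Then $S\mapsto\pi(S)$ is a bijection from the minimal retentive sets of $A$ to those minimal retentive sets of $H$ that are off.
\end{prop}

\begin{proof}
Let $R$ be a minimal retentive set of $H$ that is off. For an admissible $X$ with support $H$, let $X[R]$ be the set of non-signals in $X\cap\pi^{-1}(R)$. This set is non-empty. By Observation~\ref{arrows}(b) and Lemma~\ref{projection}(ii), arrows from it stay within $\pi^{-1}(R)$. By Lemma~\ref{projection}(i), they hit no signal. So $X[R]$ is retentive in $X$.

Now let $S$ be a minimal retentive set of $A$. Suppose that it contains a signal $d$. Then $A^d$ is admissible with support $H$, so $\TEQ(A^d)$ meets $A^d[R]\subseteq A[R]$. Hence $S$ meets $A[R]$ and is contained in it. This contradicts $d\in S$.

So $S$ contains no signals. By Lemma~\ref{projection}(iii), $O(S)$ is retentive in $H$, and it is off, since $S$ has no signals. Take a minimal retentive set $R'\subseteq O(S)$ of $H$. Then $S$ meets the retentive set $A[R']$, so $S\subseteq A[R']$. It follows that $\pi(S)=R'$, and that $S$ contains $\TEQ(G_x)$ for every $x\in R'$.

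The last inclusion shows that two minimal retentive sets with the same projection intersect, and so coincide. For surjectivity, each $A[R]$ as above contains a minimal retentive set of $A$, whose projection must be $R$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{find} and~\ref{unique}]
We use copies of tournaments $G(\Psi)$ for the $G_x$, with the last exit as $d_x$ and the first cell as $g_x$. Then $x$ is on exactly when its formula $\Psi$ is true. Fix a minimal retentive set $R_1$ of $H$. Since $H$ is fixed, the constructions below take polynomial time.

As PSPACE is closed under complement, we can compute in polynomial time a QBF $\overline\Phi$ that is true exactly when $\Phi$ is false. Put $G_x=G(\overline\Phi)$ for $x\in R_1$, and $G_x=G(\Phi)$ otherwise. Let $L=\pi^{-1}(R_1)$. If $\Phi$ is true, then $R_1$ is the only minimal retentive set of $H$ that is off. If $\Phi$ is false, then precisely the others are off, and there is at least one of them. Proposition~\ref{switch} now gives Theorem~\ref{find}.

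For Theorem~\ref{unique}, use a fixed false formula at the points of $R_1$, and $\Phi$ elsewhere. By Proposition~\ref{switch}, $A$ has one minimal retentive set if $\Phi$ is true, and at least two otherwise. The algorithm at the start of \S\ref{recognition} gives the upper bound.
\end{proof}

\begin{rem}\label{constant}
Both theorems hold for a fixed number of voters. Every tournament is induced by some list of voters \citep{McG53}. By doubling such a list and adding one voter, we may assume that $H$ is induced by an odd number $k\geq3$. Each part, with its shadow placed last, is induced by three voters, and hence by $k$. Substitute these rankings into those for $H$. Then add $k$ pairs of voters of the following form. One ranks shadows, then signals, then ordinary points. The other ranks ordinary points, then shadows, then signals, reversing the order inside each group. Such a pair agrees only that every shadow is above every signal. The resulting $3k$ voters induce $A$.
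\end{rem}

\section{Conclusion and further directions}

The recursion defining $\TEQ$ can use its deleted alternatives as a memory, just as the modality for stepwise removal does. This makes the polynomial-space upper bound tight, even for three voters. It also rules out any polynomial-time voting rule that always selects from $\TEQ$, unless $\mathrm{P}=\mathrm{PSPACE}$. Several questions remain.

\medskip
\noindent\textbf{Finding a winner with three voters.} The number of voters in Remark~\ref{constant} depends on $H$, and we have not tried to minimize it. Our method needs a counterexample to Schwartz's conjecture, which suggests a preliminary question.

\begin{ope*}
Can a tournament induced by three voters have two minimal retentive sets? Is it PSPACE-hard to find a winner when there are three voters?
\end{ope*}

\noindent\textbf{Bounded recursion.} Our reduction uses recursion depth proportional to the length of the program. \citet{BBFH14} approximate $\TEQ$ by cutting off the recursion at a fixed depth and using a simpler solution there. Removal programs may help to locate the parameterized complexity of these approximations.

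\medskip
\noindent\textbf{Logics for recursive choice.} One-point removal and restriction to dominators are both relativizations with a named parameter. It would be useful to have a modal language with recursion over such updates, together with a syntactic criterion for when the deleted points can act as a memory. Such a criterion could separate tractable recursive voting rules from intractable ones.

\end{document}
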